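# A short proof of the Buet–Leonardi–Masnou convergence theorems for approximate second fundamental forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of both convergence theorems of Buet, Leonardi and Masnou for the approximate second fundamental form of a varifold. The estimates follow from a trace identity and one elementary lemma about quotients of integrals. The mean curvature estimates on which the original proof depends become corollaries. We also make explicit two scale conditions omitted from the original estimates, and show by examples that they cannot be dropped.

## 1. Introduction

**Known results.** Buet, Leonardi and Masnou [3] introduced a distributional version of Hutchinson's second fundamental form [5]. By regularizing it at a scale $\varepsilon$, they obtained a curvature tensor for arbitrary varifolds, including point clouds. Their main results are Theorems 6.8 and 6.11; numbering and statements refer throughout to the arXiv version of [3].

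These theorems bound the change in the regularized tensor when a varifold $V$ is replaced by an approximation of accuracy $\delta$. The change is $O(\delta/\varepsilon^2)$ when $V$ is rectifiable with bounded variations. For an "orthogonal" variant of the tensor, it is $O(\delta/\varepsilon)$ when $V$ is a $C^2$ submanifold.

Both proofs rest on the same authors' theory of approximate mean curvature [2]. The proof of Theorem 6.8 refers to that of [2, Theorem 4.5]. The proof of Theorem 6.11 splits the tensor into two parts. The first contains a difference of tangent planes, which gains a factor $\varepsilon$, and is estimated through three error terms. The second is handled by quoting [2, Theorem 4.8]. The parts are recombined using [2, Lemma 4.4] and a consistency theorem.

Later, Buet and Rumpf [4, §4] proved stability of approximate mean curvatures near Ahlfors regular varifolds. Sagueni [6] studied the limit $\varepsilon\to0$, for a fixed varifold, of further approximate curvatures. I know of no other proof of the two theorems of [3].

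**What is new.** The proof in Section 3 uses no result of [2] or [3]. It makes three simplifications.

1. *The second part of the splitting is determined by the trace of the first.* We therefore estimate only the first part, which is the tensor $A^\perp$ itself. Theorem 4.8 of [2] is no longer needed, and its estimate follows by taking a trace.
2. *One quotient lemma gives every estimate.* It needs only the trivial bound on a rescaled numerator, so consistency plays no part in the estimates. In particular, the estimates of Theorem 6.8 hold without bounded variations.
3. *The same trace inverts the defining linear system.* This replaces the $n^3\times n^3$ determinant and the determinant inequalities of [3, Lemma 3.4].

Testing the bounded Lipschitz distance against a rescaled kernel, and gaining a factor $\varepsilon$ from a difference of tangent planes, are ideas of [2, 3]. Formulas (4) and (5) below are also in [3]; we rederive them.

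## 2. Definitions and statements

### Notation

Let $\Omega\subset\mathbb R^n$ be open. Let $G$ be the set of orthogonal projections of rank $d$ in $\mathbb R^n$, with the operator norm. Its convex hull $\mathcal K$ is a compact set of positive semidefinite matrices.

A *varifold* is a Radon measure $W$ on $\Omega\times G$. Its mass $\|W\|$ is its projection to $\Omega$. We fix a disintegration $W=\|W\|\otimes\nu^W_y$ and put
$$c^W(y)=\int S\,d\nu^W_y(S)\in\mathcal K.$$
For the varifold of a submanifold $M$, we take $\nu_y$ to be the unit mass at $T_yM$ for every $y\in M$.

For an open ball $B\subset\Omega$, let $\Delta_B(V,W)$ be the supremum of $|\int\varphi\,d(V-W)|$ over $1$-Lipschitz functions with $|\varphi|\le1$ and support in $B\times G$. Define $\Delta_B(\|V\|,\|W\|)$ in the same way, using functions of $y$ alone.

For a vector $v$, a matrix $c$ and a tensor $a=(a_{ijk})$, put
$$(v\otimes c)_{ijk}=v_ic_{jk},\qquad (\operatorname{tr}a)_i=\sum_q a_{qiq},\qquad L_ca=a+(\operatorname{tr}a)\otimes c.$$
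Thus $\operatorname{tr}(v\otimes c)=cv$. We check in §3.1 that $L_c$ is invertible for $c\in\mathcal K$.

### The tensors

Fix $C^1$ functions $\rho,\xi,\zeta:[0,\infty)\to[0,\infty)$ that vanish on $[1,\infty)$ and are not identically zero. Assume that $\xi>0$ on $(0,1)$, that $\rho'(0)=0$, and that $\rho'$ is Lipschitz. The last condition is also used in [3], where the constants of both theorems involve $\|\rho\|_{W^{2,\infty}}$. Our $\zeta$ is called $\eta$ there.

We also regard each kernel $w$ as a radial function on $\mathbb R^n$, and set
$$C_w=\int_{\mathbb R^d}w(|u|)\,du,\qquad g=-\frac{C_\xi}{C_\rho}\nabla\rho.$$
The vector field $g$ is Lipschitz, odd, and zero for $|u|\ge1$.

The blow-up of $W$ at $z$ acts on functions $f(u,S)$ by
$$W_{z,\varepsilon}(f)=\varepsilon^{-d}\int f\Big(\frac{y-z}{\varepsilon},S\Big)\,dW(y,S).$$
When the denominators are positive, the approximate tensors of [3] at the point $z$ are
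$$\beta^W_\varepsilon=\frac{W_{z,\varepsilon}\big((Sg)\otimes S\big)}{\varepsilon\,W_{z,\varepsilon}(\xi)},\qquad
c^W_\varepsilon=\frac{W_{z,\varepsilon}(\zeta S)}{W_{z,\varepsilon}(\zeta)}\in\mathcal K,\qquad
A^W_\varepsilon=L_{c^W_\varepsilon}^{-1}\beta^W_\varepsilon.$$
With $c=c^W(z)$, their orthogonal variants are
$$\beta^{W,\perp}_\varepsilon=\beta^W_\varepsilon-(c\operatorname{tr}\beta^W_\varepsilon)\otimes c,\qquad
A^{W,\perp}_\varepsilon=L_c^{-1}\beta^{W,\perp}_\varepsilon.$$

A varifold $V$ has *locally bounded variations* if there are $\beta^V\in L^1_{\rm loc}(\|V\|)$ and a tensor-valued Radon measure $\sigma\perp\|V\|$ such that
$$\int(S\nabla\varphi)\otimes S\,dV=-\int\varphi\,\beta^V d\|V\|+\int\varphi\,d\sigma
\qquad\text{for all }\varphi\in C^1_c(\Omega).\tag{1}$$
Its weak second fundamental form is then $A^V=L_{c^V}^{-1}\beta^V$.

### The theorems

Call $x$ a *tangent point* of $V$ if there are $\theta>0$ and a $d$-plane $T$ such that
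$$\lim_{\varepsilon\to0}V_{x,\varepsilon}(\varphi)=\theta\int_T\varphi\,d\mathcal H^d
\qquad\text{for all }\varphi\in C_c(\mathbb R^n).\tag{2}$$
If $V$ is rectifiable, $\|V\|$-almost every point is a tangent point [7, §11]. So is every point of a $C^1$ submanifold.

In both theorems, $(V_h)$ is a sequence of varifolds, $z_h\to x$, and $\varepsilon_h,\eta_h$ are positive sequences tending to zero with $\eta_h=O(\varepsilon_h)$. We write
$$B_h=B_{2\varepsilon_h}(x),\qquad m_h=\|V\|\big(B_{2\varepsilon_h+\eta_h}(x)\big).$$

**Theorem A** (cf. [3, Theorem 6.8]). *Let $x$ be a tangent point of $V$. Suppose that $\Delta_{B_h}(V,V_h)\le d_hm_h$ for large $h$, and put $\delta_h=d_h+|x-z_h|$.*

*(a) There are $C,\tau>0$ such that, for all large $h$ with $\delta_h\le\tau\varepsilon_h$, the following quantities are defined and satisfy*
$$|\beta^{V_h}_{\varepsilon_h}(z_h)-\beta^V_{\varepsilon_h}(x)|+|A^{V_h}_{\varepsilon_h}(z_h)-A^V_{\varepsilon_h}(x)|\le C\frac{\delta_h}{\varepsilon_h^2},\qquad
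\|c^{V_h}_{\varepsilon_h}(z_h)-c^V_{\varepsilon_h}(x)\|\le C\frac{\delta_h}{\varepsilon_h}.$$

*(b) Suppose also that $V$ is rectifiable with locally bounded variations, and that $x$ lies outside a $\|V\|$-null set depending only on $V$. If $\delta_h=o(\varepsilon_h^2)$, then $\beta^{V_h}_{\varepsilon_h}(z_h)$, $A^{V_h}_{\varepsilon_h}(z_h)$ and $c^{V_h}_{\varepsilon_h}(z_h)$ converge to $\beta^V(x)$, $A^V(x)$ and $c^V(x)$.*

**Theorem B** (cf. [3, Theorem 6.11]). *Let $V$ be the multiplicity-one varifold of a $C^2$ submanifold $M\subset\Omega$ without boundary, and let $x\in M$. Let $P$ be a matrix-valued extension of the tangent projection of $M$ that is Lipschitz near $x$. Suppose that, for large $h$, we have $z_h\in\operatorname{spt}\|V_h\|$, $\Delta_{B_h}(\|V\|,\|V_h\|)\le d_{1,h}m_h$, and*
$$\int\|S-P(y)\|\,d\nu^{V_h}_y(S)\le d_{2,h}
\quad\text{for all }y\in B_{\varepsilon_h+|x-z_h|}(x)\cap\operatorname{spt}\|V_h\|.\tag{3}$$
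*Put $\delta_h=d_{1,h}+d_{2,h}+|x-z_h|$.*

*(a) There are $C,\tau>0$ such that, for all large $h$ with $\delta_h\le\tau\varepsilon_h$, the following quantities are defined and satisfy*
$$|\beta^{V_h,\perp}_{\varepsilon_h}(z_h)-\beta^{V,\perp}_{\varepsilon_h}(x)|+|A^{V_h,\perp}_{\varepsilon_h}(z_h)-A^{V,\perp}_{\varepsilon_h}(x)|\le C\frac{\delta_h}{\varepsilon_h}.$$

*(b) If $\delta_h=o(\varepsilon_h)$, then $\beta^{V_h,\perp}_{\varepsilon_h}(z_h)\to\beta^V(x)$ and $A^{V_h,\perp}_{\varepsilon_h}(z_h)\to A^M(x)$. Here $\beta^V$ is the continuous representative, and $A^M_{ijk}=(\nabla^MP_{jk})_i$ is the classical curvature tensor.*

**Complement.** *If $|\rho'|\le K\xi$ for some constant $K$, then both parts (a) hold without the restriction $\delta_h\le\tau\varepsilon_h$, whenever their left-hand sides are defined.*

**Relation to the statements in [3].** Our hypotheses on $\Delta$ are weaker. They concern one ball for each $h$, and use the mass of $V$ where [3] uses the minimum of the two masses. All convergence assertions of the two original theorems follow under their original hypotheses.

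The estimates in [3] are printed without the condition $\delta_h\le\tau\varepsilon_h$, and that of Theorem 6.11 is also printed without $\eta_h=O(\varepsilon_h)$. Section 4 shows that the condition on $\eta_h$ cannot be dropped for any kernels. It also shows that the condition on $\delta_h$ can be dropped only for the kernels covered by the Complement.

## 3. Proofs

We drop the index $h$, which is always large, and assume $\varepsilon\le1$. Write
$$W=V_h,\qquad \mu=V_{x,\varepsilon},\qquad \tilde\mu=W_{z,\varepsilon}.$$
Constants $C$ do not depend on $h$.

### 3.1. The trace identity

We have $\operatorname{tr}(L_ca)=(I+c)\operatorname{tr}a$. For $c\in\mathcal K$ the matrix $I+c$ is invertible, so $L_ca=b$ forces
$$a=b-\big((I+c)^{-1}\operatorname{tr}b\big)\otimes c.\tag{4}$$
Thus $L_c$ is injective, hence invertible. The map $c\mapsto L_c^{-1}$ is smooth near the compact convex set $\mathcal K$, so it is bounded and Lipschitz on $\mathcal K$.

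Expanding the definition gives $L_c\big(b-(\operatorname{tr}b)\otimes c\big)=b-(c\operatorname{tr}b)\otimes c$. Also, $\operatorname{tr}((Sg)\otimes S)=S^2g=Sg$. Hence, for any varifold $W$ and with $c=c^W(z)$,
$$A^{W,\perp}_\varepsilon(z)=\beta^W_\varepsilon-(\operatorname{tr}\beta^W_\varepsilon)\otimes c
=\frac{W_{z,\varepsilon}\big((Sg)\otimes(S-c)\big)}{\varepsilon\,W_{z,\varepsilon}(\xi)}.\tag{5}$$

### 3.2. The quotient lemma

A *test function* is a Lipschitz function $f(u,S)$, with scalar, matrix or tensor values, that vanishes for $|u|\ge1$. In the setting of Theorem B we require it to be independent of $S$. Put $\|f\|_*=\sup|f|+\operatorname{Lip}f$.

**Lemma.** *In the setting of either theorem, there are $C,\tau>0$ with the following property. If $\delta\le\tau\varepsilon$ and $w\in\{\xi,\zeta\}$, then $\mu(w)$ and $\tilde\mu(w)$ are positive, and every test function $f$ satisfies*
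$$\left|\frac{\mu(f)}{\mu(w)}\right|+\left|\frac{\tilde\mu(f)}{\tilde\mu(w)}\right|\le C\|f\|_*,\qquad
\left|\frac{\tilde\mu(f)}{\tilde\mu(w)}-\frac{\mu(f)}{\mu(w)}\right|\le C\|f\|_*\frac\delta\varepsilon.$$

*Proof.* By (2) and $\eta=O(\varepsilon)$, we have $m\le C\varepsilon^d$ and $\mu(w)\to\theta C_w>0$. So $q=\mu(f)/\mu(w)$ satisfies $|q|\le C\|f\|_*$.

Take $\tau\le1/2$. Put $f_z(y,S)=f((y-z)/\varepsilon,S)$ and define $f_x$ likewise. Both are supported in $B_{2\varepsilon}(x)\times G$. Moreover, $\|f_z\|_*\le\|f\|_*/\varepsilon$ and $|f_z-f_x|\le\|f\|_*\delta/\varepsilon$. Applying the hypothesis on $\Delta$ to each component of $f_z$ gives
$$|\tilde\mu(f)-\mu(f)|\le\varepsilon^{-d}\left|\int f_z\,d(W-V)\right|+\varepsilon^{-d}\int|f_z-f_x|\,dV\le C\|f\|_*\frac\delta\varepsilon.\tag{6}$$
Taking $f=w$ shows that $\tilde\mu(w)\ge\theta C_w/2$ if $\tau$ is small enough. Since $\mu(f-qw)=0$,
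$$\frac{\tilde\mu(f)}{\tilde\mu(w)}-q=\frac{(\tilde\mu-\mu)(f-qw)}{\tilde\mu(w)}.$$
Now (6), applied to $f-qw$, gives the second inequality. The first follows from it and the bound on $q$. ∎

### 3.3. Proof of Theorem A(a)

Apply the Lemma with $(f,w)=((Sg)\otimes S,\xi)$ and with $(f,w)=(\zeta S,\zeta)$. It shows that $\varepsilon\beta_\varepsilon$ and $c_\varepsilon$ are bounded, and change by at most $C\delta/\varepsilon$ when $(V,x)$ is replaced by $(W,z)$. The same then holds for $\varepsilon A_\varepsilon=L_{c_\varepsilon}^{-1}(\varepsilon\beta_\varepsilon)$, because $c\mapsto L_c^{-1}$ is bounded and Lipschitz on $\mathcal K$. ∎

### 3.4. Proof of Theorem B(a)

Write
$$T=P(x),\qquad \tilde c=c^W(z),\qquad a=A^{V,\perp}_\varepsilon(x),\qquad \tilde a=A^{W,\perp}_\varepsilon(z).$$
For $|u|\le1$ put
$$p(u)=P(x+\varepsilon u),\qquad f(u)=\big(p(u)g(u)\big)\otimes\frac{p(u)-T}{\varepsilon},$$
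and extend $f$ by zero. The factors $p$, $g$ and $(p-T)/\varepsilon$ are bounded and Lipschitz on the unit ball, uniformly in $\varepsilon$, and $g$ vanishes on the unit sphere. Hence $\|f\|_*\le C$. By (5), $a=\mu(f)/\mu(\xi)$.

Let $y=z+\varepsilon u\in\operatorname{spt}\|W\|$ with $|u|<1$. Since $\|P(y)-p(u)\|\le C|z-x|$, hypothesis (3) gives
$$\int\|S-p(u)\|\,d\nu^W_y(S)\le C\delta.$$
The case $u=0$ gives $\|\tilde c-T\|\le C\delta$. By bilinearity of $\otimes$,
$$\big|(Sg)\otimes(S-\tilde c)-\varepsilon f\big|\le C|g|\,\big(\|S-p\|+\|\tilde c-T\|\big).$$
Integrate this against $\tilde\mu$, first in $S$, and use (5):
$$\left|\tilde a-\frac{\tilde\mu(f)}{\tilde\mu(\xi)}\right|\le C\,\frac\delta\varepsilon\,\frac{\tilde\mu(|g|)}{\tilde\mu(\xi)}.\tag{7}$$
The Lemma, applied to $f$ and to $|g|$, now gives $|a|\le C$ and $|\tilde a-a|\le C\delta/\varepsilon$. Finally,
$$\beta^{W,\perp}_\varepsilon(z)-\beta^{V,\perp}_\varepsilon(x)=L_{\tilde c}\tilde a-L_Ta=L_{\tilde c}(\tilde a-a)+(\operatorname{tr}a)\otimes(\tilde c-T),$$
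which also has norm at most $C\delta/\varepsilon$. ∎

### 3.5. Proof of parts (b)

By parts (a), it remains to find the limits as $\varepsilon\to0$ for the fixed varifold $V$. This is the usual Lebesgue point argument, as in [3, Proposition 6.7]. Suppose that the tangent point $x$ satisfies
$$\int_{B_\varepsilon(x)}\big(|\beta^V-\beta^V(x)|+\|c^V-c^V(x)\|\big)\,d\|V\|+|\sigma|(B_\varepsilon(x))=o(\varepsilon^d).\tag{8}$$
Insert $\varphi(y)=\rho((y-x)/\varepsilon)$ in (1). By (8) and (2),
$$\beta^V_\varepsilon(x)=\frac{C_\xi}{C_\rho}\,\frac{\mu(\rho)\beta^V(x)+o(1)}{\mu(\xi)}\to\beta^V(x).$$
Likewise $c^V_\varepsilon(x)=\big(\mu(\zeta)c^V(x)+o(1)\big)/\mu(\zeta)\to c^V(x)$. Hence $A^V_\varepsilon(x)\to A^V(x)$ by §3.1.

The Lebesgue–Besicovitch differentiation theorem [1, §2.4] says that the left-hand side of (8) is $o(\|V\|(B_\varepsilon(x)))$ for $\|V\|$-almost every $x$. So (8) holds at almost every tangent point. This proves A(b).

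For B(b) we use the divergence theorem [7, §7]. For $C^1$ functions $\psi$ supported near $x$,
$$\int_M\nabla^M\psi\,d\mathcal H^d=-\int_M\psi H\,d\mathcal H^d,$$
where the mean curvature vector $H$ is continuous and normal to $M$. Taking $\psi=\varphi P_{jk}$ gives (1) near $x$, with $\sigma=0$ and $\beta^V=A^M+H\otimes P$. Taking $\psi=\varphi$ and comparing with the trace of (1) gives $\operatorname{tr}\beta^V=H$.

By continuity, (8) holds at $x$, so $\beta^V_\varepsilon(x)\to\beta^V(x)$. Since $P(x)H(x)=0$, the definition of $\beta^\perp$ and (5) give
$$\beta^{V,\perp}_\varepsilon(x)\to\beta^V(x),\qquad A^{V,\perp}_\varepsilon(x)\to\beta^V(x)-H(x)\otimes P(x)=A^M(x).\qquad∎$$

### 3.6. Proof of the Complement

Only the case $\delta>\tau\varepsilon$ remains. Since $|g|\le C\xi$, the quotients $\mu(|g|)/\mu(\xi)$ and $\tilde\mu(|g|)/\tilde\mu(\xi)$ are bounded whenever they are defined.

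In Theorem A, it follows that $\varepsilon\beta_\varepsilon$, $c_\varepsilon$ and $\varepsilon A_\varepsilon$ are bounded for both varifolds. In Theorem B, we have $|f|\le C|g|$, and the proof of (7) did not use $\delta\le\tau\varepsilon$. So $a$, $\tilde a$, $L_Ta$ and $L_{\tilde c}\tilde a$ are bounded by $C(1+\delta/\varepsilon)$. Since $1<\delta/(\tau\varepsilon)$, the triangle inequality gives both estimates. ∎

**Remark 1 (mean curvature).** The approximate mean curvature of [2] is $H^W_\varepsilon=\operatorname{tr}\beta^W_\varepsilon$. By (5), its orthogonal variant $(I-c^W)H^W_\varepsilon$ equals $\operatorname{tr}A^{W,\perp}_\varepsilon$. Taking traces in Theorems A and B therefore gives the estimates of [2, Theorems 4.5 and 4.8], under the scale conditions above.

**Remark 2 (dependence on $\rho$).** Let $\omega_k$ be the volume of the unit ball of $\mathbb R^k$. The normalization $\int_{\mathbb R^n}\rho=1$ of [3] implies $C_\rho\ge d\omega_d/(n\omega_n)$ and $\|\rho\|_\infty\ge1/\omega_n$. The first constant in A(a) is linear in $\|g\|_*$, and the second does not involve $\rho$. They can thus be written $C\|\rho\|_{W^{2,\infty}}$ and $C\|\rho\|_{W^{1,\infty}}$, as in [3], with $C$ independent of $\rho$.

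## 4. The scale conditions cannot be dropped

This section is not used in the proofs. In both examples $d=1$, $\Omega=\mathbb R^2$ and $\varepsilon=1/h$, with $h$ large.

The examples satisfy the hypotheses as printed in [3]. There the bound on $\Delta_B$ is required for all small balls $B$ centred on $\operatorname{spt}\|V\|$, and $m_h$ is replaced by $\min\{\|V\|(B^\eta),\|W\|(B^\eta)\}$. Here $B^\eta$ is the $\eta$-neighbourhood of $B$.

**Example 1.** *For every choice of kernels, B(a) fails without $\eta=O(\varepsilon)$.*

Let $M$ be the unit circle, and let $P(y)$ be the projection onto $y^\perp$. Fix $z=x\in M$ and put $T=P(x)$. The arc $M\cap B_\varepsilon(x)$ has length $\ell\le3\varepsilon$. Form $W$ by replacing this arc with two atoms of mass $\ell/2$, at $(x,T)$ and $((1+\varepsilon/2)x,T)$. The left-hand side of (3) vanishes, so we may take $d_2=\varepsilon^2$.

A mass of at most $3\varepsilon$ has moved a distance of at most $2\varepsilon$. Thus $\Delta_B(\|V\|,\|W\|)\le6\varepsilon^2$ for every ball $B$. Take $\eta=\sqrt\varepsilon$. If $B$ is centred on $M$, both masses of $B^\eta$ are at least $2\eta-3\varepsilon\ge\eta$. So the hypothesis on $\Delta_B$ holds with $d_1=6\varepsilon^{3/2}$, and $\delta/\varepsilon\to0$.

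However, (5) gives $A^{W,\perp}_\varepsilon(x)=0$, whereas $A^{V,\perp}_\varepsilon(x)\to A^M(x)\ne0$ by §3.5.

**Example 2.** *If $|\rho'|/\xi$ is unbounded on $(0,1)$, then A(a) and B(a) both fail without $\delta\le\tau\varepsilon$.*

This applies to the pairs $n\xi(t)=-t\rho'(t)$ used for the computations in [3]. Choose $t=t_h\in(0,1)$ with $|\rho'(t)|/\xi(t)\to\infty$, and $b=b_h\in(0,1]$ with $b\,\xi(0)\le\xi(t)$.

Let $M=\mathbb R\times\{0\}$, and let $P\equiv T$ be the projection onto $M$. Choose $S\in G$ with $\|S-T\|=\varepsilon$, and a unit vector $v$ with $Sv=v$. Put $Z=\{(3k\varepsilon,2\varepsilon):k\in\mathbb Z\}$. Form $W$ by adding to $V$ two atoms for each $q\in Z$: one of mass $\varepsilon^2/2$ at $(q+t\varepsilon v,S)$, and one of mass $b\varepsilon^2/2$ at $(q,T)$.

A ball $B$ of radius $r$ centred on $M$ contains no atom if $r\le\varepsilon$, and at most $4r/\varepsilon$ atoms otherwise. The mass added in $B$ is therefore at most $2\varepsilon r=\varepsilon\|V\|(B)$. Since $W\ge V$, the printed hypotheses of both theorems hold with $d_h=d_{1,h}=d_{2,h}=\varepsilon$ and $\eta=\varepsilon^2$.

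For any $x\in M$, let $z$ be a nearest point of $Z$. Then $\delta\le5\varepsilon$. The ball $B_\varepsilon(z)$ meets $\operatorname{spt}\|W\|$ only in the two atoms attached to $z$. Since $g(0)=0$,
$$\beta^W_\varepsilon(z)=\frac\lambda\varepsilon\,v\otimes S,\qquad
A^{W,\perp}_\varepsilon(z)=\lambda\,v\otimes\frac{S-T}{\varepsilon},\qquad
\lambda=-\frac{C_\xi}{C_\rho}\,\frac{\rho'(t)}{\xi(t)+b\,\xi(0)}.$$
The corresponding tensors of $V$ at $x$ vanish, because $g$ is odd. Either estimate would therefore force $\lambda$ to stay bounded, but $|\lambda|\to\infty$. So both estimates fail at every $x\in M$.
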